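\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,xspace}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Gmarks}{Graph $G_{\text{marks}}$}
\newtheorem*{Gflag}{Graph $G_{\text{flag}}$}
\newtheorem*{tipgadget}{Tip Gadget}
\newtheorem*{completion}{Completion}

\newcommand{\opt}{\ensuremath{\textsc{Opt}}\xspace}
\newcommand{\alg}{\ensuremath{\textsc{Alg}}\xspace}
\newcommand{\search}{\ensuremath{\textsc{Search}}\xspace}
\newcommand{\E}{\mathbb{E}}

\title{Tight Bounds for Competitive Graph Exploration\\ without Unique Identifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent has to visit all $n$ vertices of an unknown, undirected, edge-weighted graph and return to its origin.
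It was recently shown that a constant competitive ratio is possible if the agent can read unique identifiers of adjacent vertices.
We prove that this assumption is essential, and we determine the cost of weakening it.
Suppose the agent may write one of $q$ marks on each vertex it visits, and sees only the marks of adjacent vertices.
A constant ratio is then possible if and only if $q=\Omega(n)$.
For $\log n\le q\le n/16$, the optimal randomized ratio is $\Theta(\log(n/q)/\log\log(n/q))$.
For $q=1$, where the agent only sees which neighbors have been visited, the optimal deterministic ratio is $\Theta(\log n)$.
\end{abstract}

\section{Introduction}

In online graph exploration, an agent is placed at the \emph{origin} $v_o$ of a connected, undirected graph with nonnegative edge weights.
It learns about the graph only by moving through it, pays the weight of every edge it uses, and must return to $v_o$ once it has been everywhere.
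Its cost is compared with the length \opt of a shortest closed walk through all vertices.
Kalyanasundaram and Pruhs~\cite{KP94} asked whether the ratio of the two can be bounded by a constant.
Attempts to rule this out led to lower bounds of $5/2$~\cite{DKM12}, $10/3$~\cite{BDHK20} and $4$~\cite{Bal26a}, until Balig\'acs, Coester and Zbysi\'nski~\cite{BCZ26} recently gave a constant-competitive algorithm.

These results concern a model in which the agent reads unique identifiers of all adjacent vertices, an assumption that Birx et al.~\cite{BDHK20} point out explicitly.
It is a strong one.
On entering a new vertex, the agent learns at once, and at no cost, which of the edges it left behind elsewhere lead to this vertex.
Depth-first search, which is $2$-competitive on unweighted graphs, needs far less: it only has to see whether a neighbor has been visited.
We ask how much an agent must see of its neighbors in order to be competitive on weighted graphs.

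\paragraph*{The Model.}
Graphs are simple, and the edges at each vertex are numbered by \emph{ports}.
Every visited vertex carries one of $q\ge1$ \emph{marks}, and every unvisited vertex carries the symbol $\bot$.
The agent chooses the mark of its current vertex and may change it on any later visit.
At a vertex, the agent sees the identifier of this vertex and the port through which it arrived.
Each port also \emph{displays} the weight of its edge and the current mark, or $\bot$, of the other endpoint.
The agent knows $q$ and the number $n$ of vertices and has unlimited memory.
An algorithm is $\rho$-competitive if its expected cost on every fixed $n$-vertex graph is at most $\rho\cdot\opt$.

For $q=1$, the agent sees just which neighbors have been visited.
For $q=n$, marks can serve as identifiers of visited vertices.
Throughout, $\mu$ is the weight of a minimum spanning tree, so that $\mu\le\opt\le2\mu$.
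Logarithms are binary, and
\[
\lambda(x):=\frac{\log x}{\log\log x}\quad\text{for }x\ge16,\qquad \lambda(x):=2\quad\text{for }x<16 .
\]

\paragraph*{Our Results.}
We prove a lower bound of $\Omega(\lambda(n/q))$ on the competitive ratio, for every $q$ and even for randomized algorithms.
We match it with a randomized algorithm for all $q\ge\log n$.
In particular, marks of $(1-\varepsilon)\log n$ bits are asymptotically no better than marks of $\log\log n$ bits, and a constant ratio is possible exactly if $q=\Omega(n)$.
For $q=1$, we strengthen the lower bound to $\Omega(\log n)$ for deterministic algorithms and show that this is tight as well.

Thus the question of Kalyanasundaram and Pruhs has a negative answer whenever $q=o(n)$.
To our knowledge, these are the first superconstant lower bounds for a single agent that explores an undirected graph with unlimited memory and can tell visited from unvisited neighbors.
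They do not apply to the model with visible identifiers, where the exact constant remains open.

\paragraph*{Related Work.}
With visible identifiers, the nearest neighbor rule is $\Theta(\log n)$-competitive~\cite{RSL77}, and so is the hierarchical depth-first search of Megow et al.~\cite{MMS12}.
Shortly before~\cite{BCZ26}, Balig\'acs~\cite{Bal26b} and Klimm~\cite{Kli26} refined the latter to $O(\log n/\log\log n)$ by choosing its weight thresholds depending on $n$.
Our algorithms build on these ideas.
Constant ratios were known earlier for planar~\cite{KP94}, bounded-genus~\cite{MMS12} and minor-free graphs~\cite{BDHS23}.
The deterministic ratio is exactly $2$ on unweighted graphs~\cite{MMO09}, and randomization is known to help on cycles~\cite{BHV26}.

Closest to our question, Balig\'acs~\cite{Bal26a} showed that the competitive ratio does not change if the agent sees unique identifiers of the incident edges in place of those of the adjacent vertices.
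Our results show that one cannot go much further.
If the agent sees nothing at all of its neighbors, it may have to try all edges, and the natural benchmark is a different one~\cite{PP99}.
Labels and pebbles have mostly been studied as a substitute for memory in unweighted graphs~\cite{CFIKP08,DHK19}.
The value of knowing the identifiers of neighbors is also a classical topic in distributed computing~\cite{AGPV90}.
Our first lower bound uses an edge-redirection argument of the kind that is common there.

\paragraph*{Outline.}
Section~\ref{sec:marks} contains the lower bound for arbitrary $q$.
In Section~\ref{sec:flag} we raise it to $\Omega(\log n)$ for a single mark.
Section~\ref{sec:upper} gives the matching algorithms, and Section~\ref{sec:conclusion} collects the consequences.

\section{Lower Bound of $\lambda(n/q)$}\label{sec:marks}

The graph of this section consists of many \emph{hosts} and of $K+1$ groups of \emph{tips}.
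Visiting all hosts costs a constant fraction of \opt.
Except in the first group, the only light edge of a tip leads to a random host.
There it looks like one of many decoy edges, which lead to the previous group.
The agent therefore has to visit much of the previous group first, and then return to the hosts to see which edges still lead to unvisited vertices.
With identifiers, it could cross off the decoys from their other ends.
With few marks, it has to sweep through the hosts once per group.

\begin{theorem}\label{thm:marks}
For all $n$ and $q$, every randomized algorithm with $q$ marks has competitive ratio $\Omega(\lambda(n/q))$.
\end{theorem}

\subsection{Construction}

For an integer $K\ge1$ and $0\le j\le K$, let
\[
\Lambda:=1000K^3,\qquad N_j:=10^4(q+1)\Lambda^{K-j},\qquad w_j:=\Lambda^j,\qquad h:=N_0=N_jw_j .
\]

\begin{Gmarks}
There are two sets $H_{\text{odd}}$ and $H_{\text{even}}$ of $h$ hosts each, and we write $H_j$ for the set whose parity is that of $j$.
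Every host is joined to $v_o$ by an edge of weight $K$.
For $0\le j\le K$, there is a set $T_j$ of $N_j$ tips.
The tips of $T_0$ are joined to $v_o$ by edges of weight $1$.

For $1\le j\le K$, the edges of \emph{class $j$} have weight $w_j$ and are obtained as follows.
Start with the complete bipartite graph between $H_j$ and $T_{j-1}$.
Choose a uniformly random injection $z\colon T_j\to T_{j-1}$ and, for every $y\in T_j$, a uniformly random host $x(y)\in H_j$.
Replace the edge $\{x(y),z(y)\}$ by the \emph{key edge} $\{x(y),y\}$.

Ports are sorted by weight.
At each host, the ports of class $j$ follow a uniformly random order of $T_{j-1}$, in which a key edge takes the place of the edge it replaces.
At each tip of $T_{j-1}$, the ports of class $j$ follow a uniformly random order of $H_j$, from which the missing neighbor, if any, is deleted.
All these random choices are independent.
Identifiers and the ports at $v_o$ are fixed arbitrarily.
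\end{Gmarks}

The graph is simple, because the key edge of a tip and its heavier edges lead to different sets of hosts.
It has at most $5h$ vertices.
The key edges and the edges at $v_o$ form a spanning tree of weight $2Kh+(K+1)h$, so
\begin{equation}\label{eq:opt}
\opt(G_{\text{marks}})\le 8Kh .
\end{equation}

\subsection{Analysis}

Fix a deterministic algorithm \alg.
Its \emph{history} is the sequence of everything it has seen.
We cut off the run before the first step that would raise its cost above $K^2h$.
The following lemmas refer to this truncated run, in which edges of class $j$ are traversed at most $K^2h/w_j=K^2N_j$ times.

For $j\ge1$, call a tip of $T_j$ \emph{early} if it is first entered through an edge of class $j+1$, or if it is first entered through its key edge while fewer than half of the tips of $T_{j-1}$ are visited.

\begin{lemma}\label{lem:early}
The expected number of early tips in $T_j$ is at most $N_j/(200K)$.
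\end{lemma}

\begin{proof}
At most $K^2h/(\Lambda w_j)=K^2N_j/\Lambda$ tips are entered through edges of class $j+1$.

Now consider a step in which \alg leaves a host $x$ through a port of class $j$ displaying $\bot$, while fewer than half of the tips of $T_{j-1}$ are visited.
At least $N_{j-1}/2-N_j\ge N_{j-1}/4$ ports of class $j$ at $x$ display $\bot$, and at most $N_j$ of them belong to key edges.
Permuting these ports does not change the history, since they have always displayed $\bot$ and have never been used.
Hence, given the history, the step uses a key edge with probability at most $4N_j/N_{j-1}=4/\Lambda$.
There are at most $K^2N_j$ such steps.
In total, the expected number of early tips is at most $5K^2N_j/\Lambda=N_j/(200K)$.
\end{proof}

Let $\sigma_j$ be the time at which $N_{j-1}/20$ tips of $T_{j-1}$ have been visited, and let $\tau_j$ be the time at which $N_j/2$ tips of $T_j$ have been visited.
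Either is $\infty$ if this does not happen.
The \emph{$j$-th window} is the time interval $(\sigma_j,\tau_j]$.
Let $D_j$ be the event that $\tau_j<\infty$ and that fewer than $h/200$ distinct hosts of $H_j$ are visited in this window.

\begin{lemma}\label{lem:sweep}
For $1\le j\le K$, we have $\Pr[D_j]\le1/2$.
\end{lemma}

\begin{proof}
If $\sigma_j<\infty$, call $y\in T_j$ \emph{hidden} if neither $y$ nor $z(y)$ is visited by time $\sigma_j$.
In this case, we also partition $H_j$ into at most $q+1$ \emph{cells} according to the marks (or $\bot$) at time $\sigma_j$.
A cell is \emph{popular} if more than a twentieth of its hosts are visited in the $j$-th window.
Every tip $y\in T_j$ that is visited by time $\tau_j<\infty$ has one of the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The tip $y$ is early.
\item The tip $z(y)$ is among the first $N_{j-1}/20$ visited tips of $T_{j-1}$ and is visited before $y$.
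\item The tip $y$ is hidden and $x(y)$ lies in a popular cell.
\item The tip $y$ is hidden, $x(y)$ is among the first $\lfloor|C|/20\rfloor$ distinct hosts of its cell $C$ visited after $\sigma_j$, and this visit precedes the first visit of $y$.
\end{enumerate}
Indeed, if (a) fails, then $y$ is first entered from $x(y)$ after time $\sigma_j$.
If (b) fails too, then $y$ is hidden.
At time $\sigma_j$ the agent is at a tip, so it visits $x(y)$ within the window, and (c) or (d) holds.

\emph{Property (b).}
Fix all random choices except $z(y)$.
Then $z(y)$ is uniform among more than $N_{j-1}-N_j$ tips.
Consider the reference run on the graph in which the replacement for $y$ is not carried out, stopped if it reaches $y$.
It does not depend on $z(y)$.
The actual run agrees with it until the step in which the reference run first reaches $y$ or $z(y)$, and in this step the actual run reaches $y$ or $z(y)$ as well.
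So (b) implies that $z(y)$ is among the first $N_{j-1}/20$ tips of $T_{j-1}$ visited in the reference run.
Hence (b) has probability at most $\frac{N_{j-1}/20}{N_{j-1}-N_j}\le\frac1{19}$.

\emph{Property (c).}
Changing $x(y)$ for a hidden tip $y$ only exchanges unvisited endpoints behind ports of hosts, so it does not change the history up to $\sigma_j$.
Given this history and $z$, the hosts of the hidden tips are therefore independent and uniform in $H_j$.
Let $R_C$ be the number of hidden tips whose host lies in the cell $C$, and let
\[
\Delta:=\sum_C\max\{0,\,R_C-N_j|C|/h\},
\]
with $\Delta:=0$ if $\sigma_j=\infty$.
Conditionally, $R_C$ is binomial with mean and variance at most $N_j|C|/h$.
By the Cauchy--Schwarz inequality, $\E[\Delta]\le\sqrt{(q+1)N_j}\le N_j/100$.
If $D_j$ occurs, the popular cells contain fewer than $h/10$ hosts in total, so at most $N_j/10+\Delta$ tips have property (c).

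\emph{Property (d).}
Fix all random choices except $x(y)$ and the order at $z(y)$.
Condition on a history up to $\sigma_j$ in which $y$ is hidden, and on the cell $C$ of $x(y)$.
Consider a later time at which $y$ is still unvisited and $x(y)$ has not been visited since $\sigma_j$.
We claim that, given the history, $x(y)$ is uniform among the hosts of $C$ not visited since $\sigma_j$.

Let $x$ and $x'$ be two such hosts.
Change $x(y)$ from $x$ to $x'$ and transpose $x$ and $x'$ in the order at $z(y)$.
This is a measure-preserving bijection, and it affects only three ports at vertices other than $y$.
Two of them are the ports at $x$ and $x'$ in the position of $z(y)$.
They were only seen before $\sigma_j$, when they displayed $\bot$ in both graphs.
The third is the port at $z(y)$ that led to $x'$ and now leads to $x$.
It was only seen after $\sigma_j$ and has not been used, and $x$ and $x'$ have carried the same mark since $\sigma_j$.
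So the history is unchanged, which proves the claim.

A step that starts at $z(y)$ cannot end at $x(y)$.
The destination of any other step is determined by the history and the fixed choices.
Thus, the probability that $x(y)$ is the $\ell$-th distinct host of $C$ visited after $\sigma_j$, with $y$ still unvisited, is at most $1/(|C|-\ell+1)$.
Summing over $\ell\le|C|/20$ shows that (d) has probability at most $1/19$.

Let $X$ be the number of tips with property (a), (b) or (d), plus $N_j/10+\Delta$.
Together with Lemma~\ref{lem:early}, we obtain
\[
\E[X]\le\Big(\frac1{200}+\frac1{19}+\frac1{19}+\frac1{10}+\frac1{100}\Big)N_j<\frac{N_j}4 .
\]
Since $D_j$ implies $X\ge N_j/2$, the lemma follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marks}]
If the full run costs more than $K^2h$ with probability at least $1/10$, its expected cost is at least $K^2h/10$.
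Assume otherwise.
By Lemma~\ref{lem:early} and Markov's inequality, with probability at least $9/10$ every $T_j$ has fewer than $N_j/20$ early tips.
So, with probability at least $8/10$, this holds and the run is not truncated.
Call this event $A$.

If $A$ occurs, all $\tau_j$ are finite, and half of $T_{j-1}$ is visited before a twentieth of $T_j$ is, for every $j\ge 1$.
Hence $\sigma_1<\dots<\sigma_K$ and $\tau_j<\sigma_{j+2}$, so windows of equal parity are disjoint.
Windows of different parity concern different hosts, and every arrival at a host costs at least $K$.
By Lemma~\ref{lem:sweep},
\[
\E[\alg(G_{\text{marks}})]\ge\sum_{j=1}^K\Pr[A\setminus D_j]\cdot\frac{Kh}{200}\ge\frac{3K^2h}{2000}.
\]
In both cases, \eqref{eq:opt} gives a ratio of $\Omega(K)$.
Averaging over the coins of a randomized algorithm shows that it has ratio $\Omega(K)$ on some fixed outcome of the construction.

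It remains to choose $K$ maximal with $5\cdot10^4(q+1)(1000K^3)^K\le n$, and to pad the graph to $n$ vertices with pendant edges of weight $0$ at $v_o$.
Then $K=\Omega(\lambda(n/q))$.
If there is no such $K\ge1$, then $n/q$ is bounded and the claim is trivial.
\end{proof}

\section{Lower Bound of $\log n$ for a Single Mark}\label{sec:flag}

The previous construction needs a factor of $\operatorname{poly}(K)$ between consecutive weights, since otherwise the agent could afford to enter the tips through their heavier edges.
We now use much smaller factors and allow the agent to do so.
However, with a single mark, it will never find the light edge of a tip that it entered in this way.
Such a tip remains expensive for the agent and cheap for \opt, and we use it as a host in the next phase.
Every phase doubles the cost of a sweep through the hosts, so the next phase needs only half as many rounds and can afford larger factors.

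\begin{theorem}\label{thm:flag}
Every deterministic algorithm with a single mark has competitive ratio $\Omega(\log n)$.
\end{theorem}

\subsection{Rounds and Gadgets}

Let $S\ge1$ and $K:=2^S$.
After an initial round $0$, there are \emph{rounds} $1,\dots,J$.
They are grouped into \emph{phases} $s=0,\dots,S-1$, where phase $s$ has $K/2^s$ rounds, so $J=2K-2$.
Let $w_1:=8K$.
For a round $j$ of phase $s$, let
\[
p_j:=4^{s+1}w_j,\qquad
w_{j+1}:=\begin{cases}8Kp_j&\text{if $j$ is the last round of its phase,}\\ p_j&\text{otherwise.}\end{cases}
\]
Finally, let
\[
W:=w_{J+1},\qquad N_j:=W/w_j,\qquad h:=KW,\qquad m:=Kh,\qquad B:=Kh/4 .
\]
All these numbers are powers of two, and
\begin{equation}\label{eq:range}
\log W=(S+1)\log(8K)+\sum_{s=0}^{S-1}\frac{K}{2^s}(2s+2)=O(K).
\end{equation}

The origin is joined to $h$ \emph{base vertices} by edges of weight $1$.
Each round $j\ge1$ has one \emph{collector} vertex $c_j$ and may create tips, which are now gadgets.

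\begin{tipgadget}
A tip of round $j$ consists of a \emph{center} and $m$ \emph{inner vertices}.
The center is joined to all inner vertices by edges of weight $0$, and the inner vertices form a clique with edges of weight $w_j$.
The tip is \emph{complete} once all its vertices are visited.
The inner vertex that is visited last has one further port of weight $w_j$, for the \emph{contact edge}, which displays a visited neighbor.
\end{tipgadget}

The unvisited inner vertices of a tip are interchangeable, and so are the unvisited base vertices.
The adversary can therefore number them in the order of their first visits and assign the ports leading to them accordingly.

The \emph{hosts} are the visited base vertices and the last inner vertices of complete tips.
A base vertex has \emph{price} $1$, and the host in a tip of round $j$ has price $p_j$.
A host created in round $j\ge0$ has one additional port of weight $w_i$ for each $i=j+1,\dots,J+1$, called its \emph{$i$-stub}.
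The other endpoint of a stub is initially unassigned.

Every round $j\ge1$ will be \emph{decided} at some point, as either \emph{inflated} or \emph{swept}.
The \emph{active} hosts of phase $0$ are the base vertices.
The active hosts of phase $s+1$ are the hosts created in the inflated rounds of phase $s$.
Let $\Pi_s$ be the total price of the active hosts of phase $s$, for $0\le s\le S$.

\subsection{The Adversary}

Fix a deterministic algorithm \alg.
The following rules apply until its cost reaches $B$.

\begin{Gflag}\leavevmode
\begin{enumerate}[label=(R\arabic*),itemsep=2pt]
\item \emph{Stubs of later rounds.}
In round $j$, every unassigned $i$-stub with $i>j$ displays $\bot$.
If \alg uses one, it is attached to an unvisited vertex, chosen as follows.
In round $0$, this is the next base vertex.
In an undecided round $j\ge1$, it is the next inner vertex of the incomplete tip of this round or, if there is no such tip, the center of a new tip.
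If $j=0$ and all base vertices are visited, or if round $j$ is decided, it is the collector $c_{j+1}$, and round $j+1$ starts.

\item \emph{Start of round $j$.}
If the host from which $c_j$ is entered still has an unassigned $j$-stub, this stub is attached to a new pendant vertex.
Let $f$ be the number of $j$-stubs that remain unassigned.
Apart from the edge just used, $c_j$ has $f-N_j$ unassigned ports of weight $w_j$.
From now on, these ports and all unassigned $j$-stubs display visited neighbors.
Whenever \alg uses an unassigned one of either kind, it is joined to an unassigned one of the other kind.

\item \emph{Decision of round $j$.}
The round is decided as soon as one of two things happens.
It is inflated if $N_j$ of its tips are complete.
It is swept if the active hosts visited since its start have at least half of the total price of the active hosts.

A host is \emph{spare} for round $j$ if it is active in this round, is not visited between the start of the round and its decision, and has an unassigned $j$-stub.
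If $k_j$ tips of the round are complete at the decision, the $j$-stubs of $N_j-k_j$ spare hosts are attached to new pendant vertices.
An incomplete tip is \emph{abandoned}.
It gets no contact edge and no host, and no longer counts as a tip.

\item \emph{Hiding the contact edge.}
The $m$ ports of weight $w_j$ at the host of a tip of round $j$ all display visited neighbors.
Such a port is assigned only when \alg uses it, in either direction, and it is then assigned to an edge of the clique.
\end{enumerate}
\end{Gflag}

\begin{completion}
When the cost has reached $B$, we fix the rest of the graph.
If the current round is undecided, we proceed as for a decision in (R3).
For every round $j$ that has started, the contact edges of its $k_j$ complete tips are attached to the $j$-stubs of distinct spare hosts.
The remaining unassigned $j$-stubs are joined to the remaining ports of $c_j$, and the remaining ports inside the tips are assigned to clique edges.
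Finally, every unassigned stub of a round that has not started is attached to a new vertex of its own.
These vertices are joined by edges of weight $0$ to one more new vertex, and together they form the \emph{dump}.
\end{completion}

\subsection{Analysis}

We first check that the adversary can follow its rules.
While they apply, \alg traverses edges of weight at least $w_j$ at most $B/w_j+1$ times.
This is less than $m-1$, so (R4) can always be followed and leaves a port for the contact edge.

\begin{lemma}\label{lem:spare}
Let $j$ be a round of phase $s$, and assume $\Pi_s\ge h$.
From the start of the round until the completion, at least $N_j+1$ hosts are spare for round $j$, if we include those whose stubs were attached to pendant vertices in (R3).
\end{lemma}

\begin{proof}
Every active host has price at most $p:=w_j/(8K)$.
The active hosts that are not visited between the start of the round and its decision have total price at least $h/2-p$.
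So there are at least $4Kh/w_j-1$ of them.
Apart from (R3), a $j$-stub is assigned only when an edge of weight at least $w_j$ is traversed, and each such traversal assigns at most one.
This leaves at least $\frac{15}{4}Kh/w_j-2=\frac{15}{4}K^2N_j-2\ge N_j+1$ hosts.
\end{proof}

The number of unassigned $j$-stubs exceeds the number of unassigned ports of $c_j$ by $N_j$ before the decision and by $k_j$ afterwards.
Lemma~\ref{lem:spare} thus shows that (R2), (R3) and the completion can be carried out as long as $\Pi_s\ge h$ in all phases that have started.
The next lemma establishes this condition by induction over the phases.

\begin{lemma}\label{lem:price}
If the cost is still below $B$ when the last round of phase $s$ is decided, then $\Pi_{s+1}\ge2^{s+1}h$.
Moreover, the cost reaches $B$ no later than at the decision of round $J$.
\end{lemma}

\begin{proof}
No contact edge is traversed while the rules apply.
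All other edges between a tip of round $i$ and the rest of the graph have weight at least $w_{i+1}\ge p_i$.
Every round starts at a collector.
Hence, to visit a host in a round, \alg has to enter its tip, or the base vertex itself, during that round and pay at least the price of the host.
A swept round of phase $s$ therefore costs at least $\Pi_s/2$.

We have $\Pi_0=h$.
Assume $\Pi_s\ge2^sh$.
If at least half of the rounds of phase $s$ are swept, they cost at least
\[
\frac{K}{2^{s+1}}\cdot\frac{2^sh}{2}=B .
\]
Otherwise, at least half of them are inflated.
Each of these creates hosts of total price $N_jp_j=4^{s+1}h/K$, so
\[
\Pi_{s+1}\ge\frac{K}{2^{s+1}}\cdot\frac{4^{s+1}h}{K}=2^{s+1}h .
\]
If the cost were below $B$ at the decision of round $J$, we would have $\Pi_S\ge Kh>B$.
This is impossible, because each of the tips counted in $\Pi_S$ has been entered at least once.
\end{proof}

\begin{lemma}\label{lem:consistent}
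The completed graph is simple and consistent with everything \alg has seen.
It has $2^{O(K)}$ vertices and satisfies $\opt(G_{\text{flag}})\le18h$.
\end{lemma}

\begin{proof}
A stub attached by (R1), by the first sentence of (R2), or to the dump has always displayed $\bot$ before it was attached, and its endpoint was unvisited during that time.
A $j$-stub joined to $c_j$ displays a visited neighbor exactly from the first visit of $c_j$ on.
A spare host is not visited between the start of round $j$ and its decision.
Before this period, its $j$-stub correctly displayed $\bot$.
Afterwards, the stub displays the true state of a pendant vertex, or a visited neighbor, which is correct for any complete tip of the round.
The ports of collectors and the contact ports of tips lead to hosts that were visited earlier, as displayed.

Every edge created by (R1) leads to a vertex that was unvisited before.
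The first sentence of (R2) prevents a second edge between $c_j$ and the host from which it was entered.
A spare host has no other edge to a complete tip of round $j$, since such an edge would have been created by (R1) while the round was undecided.
So the graph is simple.

The graph has at most $h+JW$ hosts with at most $J+1$ stubs each, and each round creates at most $W+1$ gadgets with $m+1$ vertices each.
By~\eqref{eq:range}, there are $2^{O(K)}$ vertices.

For a spanning tree, take the $h$ edges at the origin and all edges of weight $0$.
For each round, add its contact edges and its pendant edges from (R3), which have total weight $N_jw_j=W$.
Also add at most three edges of weight at most $W$ per round: the edges through which the collector and the abandoned gadget were first entered, and the pendant edge from (R2).
One more edge of weight at most $W$ connects the dump.
The total weight is at most $h+(4J+1)W\le9h$.
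\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Once a host exists, some $(J+1)$-stub is always unassigned.
In round $0$ this holds for the newest base vertex, and later at most $B/W+1<h$ of these stubs are used.
So the dump is nonempty.
We choose $K=2^S$ maximal such that the bound on the number of vertices in Lemma~\ref{lem:consistent} is at most $n$, and pad the dump to obtain exactly $n$ vertices.
Then $K=\Omega(\log n)$.

The completion can be carried out at any time and leaves unvisited vertices.
Hence a correct algorithm cannot halt, or move along edges of weight $0$ forever, before its cost reaches $B$.
By Lemmas~\ref{lem:price} and~\ref{lem:consistent}, the adversary can follow its rules until then, and
\[
\frac{\alg(G_{\text{flag}})}{\opt(G_{\text{flag}})}\ge\frac{Kh/4}{18h}=\frac K{72}=\Omega(\log n).\qedhere
\]
\end{proof}

\section{Matching Upper Bounds}\label{sec:upper}

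Our algorithms use hierarchical depth-first search~\cite{MMS12}.
Coarse weight classes reduce the number of levels, as in~\cite{Bal26b,Kli26}, but they lead the agent onto edges that are too heavy.
Without identifiers, it does not see the lighter alternatives, which is what Section~\ref{sec:flag} exploits.
We show that a few random marks suffice to find them.
If there are many marks, we use them as identifiers for pieces of the graph and leave the heaviest classes to the algorithm of~\cite{BCZ26}.

\begin{theorem}\label{thm:upper}
For all $n$ and $q$, there is a deterministic algorithm with $q$ marks and competitive ratio $O(\log(2+n/q))$.
If $q\ge\log n$, there is a randomized algorithm with competitive ratio $O(\lambda(n/q))$.
\end{theorem}

\subsection{Hierarchical Search}

Let $M>0$ be a guess for $\mu$, let $L\ge2$ be an integer, and let $\theta_i:=L^iM/n$.
An \emph{$i$-component} is a component of the subgraph of edges of weight at most $\theta_i$.
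For $i\ge1$, an edge has \emph{class} $i$ if its weight lies in $(\theta_{i-1},\theta_i]$.

The procedure $\search(v,i)$ is called when $v$ is the only visited vertex of its $i$-component $C$.
It visits all of $C$, returns to $v$, and yields a spanning tree $T(C)$ of edges that the agent has traversed.
For $i=0$, it is a depth-first search along edges of weight at most $\theta_0$.
For $i\ge1$, it \emph{processes} $v$, where processing a vertex $u$ means the following.
The agent calls $\search(u,i-1)$, which explores an $(i-1)$-component $A$, and then walks around $T(A)$.
Whenever it sees a port of class $i$ to an unvisited vertex, it moves there, processes that vertex, and comes back.

At the time of such a move, the visited part of $C$ is a union of $(i-1)$-components, so the recursive calls are valid.
In the end, $C$ is partitioned into $(i-1)$-components $A_1,\dots,A_k$, which are joined by $k-1$ \emph{discovery edges}.
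In the \emph{plain} version of \search, the tree $T(C)$ consists of these edges and the trees $T(A_\ell)$.

The \emph{refined} version needs $L^3$ marks.
If $k\ge2$, it walks around this tree three more times.
\begin{enumerate}[itemsep=0pt]
\item The agent paints each $A_\ell$ with an independent, uniformly random one of the $L^3$ marks.
\item It reads the ports of class $i$. The ports of each $A_\ell$ are sorted by weight, with ties broken by vertex identifier and port number.
\item For each $A_\ell$, it takes the first $L$ marks in this order that differ from the mark of $A_\ell$, or all of them if there are fewer. It \emph{tests} the first port displaying each of these marks by crossing the edge and coming back.
\end{enumerate}
The tree $T(C)$ then consists of the trees $T(A_\ell)$ and a lightest set of tested edges and discovery edges that connects them.

Let $\Gamma$ be the multigraph of the edges of class $i$ between different sets $A_\ell$, with each $A_\ell$ contracted, and let $\mu(C)$ be the weight of its minimum spanning tree.
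Then $\mu(C)\ge(k-1)\theta_{i-1}$.
By Kruskal's algorithm, the values $\mu(C)$ over all levels $i\ge1$ and all $i$-components sum to at most $\mu$.
The discovery edges weigh at most $L\mu(C)$.
The next proof uses the observation, familiar from distributed spanning tree algorithms~\cite{LPPP05}, that the $L$ nearest neighbors of every vertex suffice to form fragments of size $L$.

\begin{lemma}\label{lem:refine}
In the refined version, the edges of class $i$ in $T(C)$ have expected total weight at most $5\mu(C)$.
The tests cost at most $4L^2\mu(C)$.
\end{lemma}

\begin{proof}
We may assume $k\ge2$, so that $k\theta_{i-1}\le2\mu(C)$.
The tests cost at most $2Lk\theta_i\le4L^2\mu(C)$.

Order the neighbors of $A_\ell$ in $\Gamma$ by the first port leading to them.
Call $A_\ell$ \emph{good} if it and its first $L$ neighbors have pairwise different marks.
In this case, a lightest edge to each of these neighbors is tested.
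The probability that $A_\ell$ is not good is at most $\binom{L+1}{2}/L^3\le1/L$.
Let $b$ be the number of sets that are not good.

For $t\le\theta_i$, let $\Gamma_t$ be the subgraph of $\Gamma$ of edges of weight at most $t$, and let $F_t\subseteq\Gamma_t$ consist of its tested edges and discovery edges.
Consider a component of $F_t$ with at most $L$ members, all of them good.
No member has $L$ neighbors in $\Gamma_t$, since its first $L$ neighbors would then lie in the same component.
So every member is joined in $F_t$ to all its neighbors in $\Gamma_t$, and the component is a component of $\Gamma_t$.
Writing $\kappa$ for the number of components, we get $\kappa(F_t)\le\kappa(\Gamma_t)+k/L+b$.
Both graphs are connected for $t=\theta_i$.
The chosen edges therefore have weight
\[
\int_0^{\theta_i}(\kappa(F_t)-1)\,dt\le\mu(C)+\theta_i\Big(\frac kL+b\Big),
\]
whose expectation is at most $\mu(C)+2k\theta_{i-1}\le5\mu(C)$.
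\end{proof}

\begin{lemma}\label{lem:search}
Suppose $\mu\le M$, and $\search(\cdot,I)$ is run once on every $I$-component.
In the plain version with $L=2$, the resulting trees have total weight at most $3M$, and the total cost is $O((I+1)M)$.
In the refined version, the expected total weight is at most $6M$, and the expected total cost is $O((I+L^2)M)$.
\end{lemma}

\begin{proof}
The trees of the $0$-components weigh at most $n\theta_0=M$ in total.
The higher levels add at most $2\mu$ in the plain version and, by Lemma~\ref{lem:refine}, at most $5\mu$ in expectation in the refined version.
These bounds hold for the trees of every level.
On level $i$, the agent walks at most four times around the trees of the $(i-1)$-components.
Over all levels, the discovery edges add a cost of $O(L\mu)$ and the tests add $O(L^2\mu)$.
\end{proof}

\subsection{Few Marks}

Both algorithms below first explore the component of $v_o$ formed by edges of weight $0$.
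If unvisited vertices remain, the lightest edge leading to one gives a first guess $0<M\le\mu$.
They then make \emph{attempts}, doubling $M$ after each failure.

\begin{lemma}\label{lem:one}
There is a deterministic $O(\log n)$-competitive algorithm with a single mark.
\end{lemma}

\begin{proof}
Let $T$ be the tree of the edges through which vertices have been first visited so far.
An attempt runs the plain version of $\search(v_o,I)$ with $L=2$ and $I=\lceil\log n\rceil$ in the graph in which $T$ is contracted to a single vertex.
To inspect the ports of this vertex, the agent walks around $T$, which is needed once per level.
The attempt is aborted before the new tree edges would weigh more than $3M$, and the agent then returns to $v_o$ along the tree.

If $M\ge\mu$, the whole graph is a single $I$-component, and by Lemma~\ref{lem:search} the attempt visits all $n$ vertices.
So the last guess is at most $2\mu$.
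During the attempt with guess $M$, the tree weighs at most $3M+3M/2+\dots\le6M$, and each of its edges is traversed $O(I)$ times.
The total cost is $O(\mu\log n)$.
\end{proof}

\subsection{Many Marks}

We use the following combination of two published results.

\begin{theorem}[{\cite[Theorem~1]{BCZ26} and \cite[Section~2.2]{Bal26a}}]\label{thm:blackbox}
There is a deterministic algorithm that explores every connected multigraph with nonnegative weights at cost $O(\opt)$, and that learns at each visited vertex only the weights and the unique names of the incident edges.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $q<32$, both claims follow from Lemma~\ref{lem:one}, the second because $n$ is then bounded.
So let $q\ge32$.
We reserve one mark as \emph{blank} and treat blank vertices as unvisited.
After the initial exploration and after every failed attempt, the agent retraces its walk to $v_o$ and paints all vertices blank.
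This at most doubles the cost.

The deterministic algorithm uses the plain version of \search with $L=2$.
The randomized algorithm uses the refined version, where $L$ is the largest integer with $L^3\le\min\{q-1,\log(n/q)\}$, or $2$ if there is no such integer $L\ge2$.
Let $I\ge0$ be minimal with $\theta:=\theta_I\ge256M/q$.
Then $\theta=O(M)$, and $\rho:=I+L^2$ is within the respective bound claimed in the theorem.

\emph{Pieces.}
Whenever the agent enters an unvisited $I$-component $C$, including that of $v_o$, it runs \search on it.
This only involves marks inside $C$.
It then cuts the walk around $T(C)$ into segments of length at most $2\theta$, all but the last of length at least $\theta$, and assigns every vertex to the first segment containing it.
This partitions $C$ into \emph{pieces}.
In one more walk, it paints every piece with a mark that no other piece has.

Assume $M\ge\mu$, and pretend for now that the marks do not run out.
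There are at most $\mu/\theta+1$ many $I$-components.
By Lemma~\ref{lem:search}, the number $P$ of pieces satisfies
\[
\E[P]\le\frac{12M}{\theta}+\frac{\mu}{\theta}+1\le\frac{13M}{\theta}+1\le\frac{q-1}{8}.
\]
For the deterministic algorithm, the same bound holds for $P$ itself.

\emph{Simulation.}
Let $Q$ be the multigraph obtained by contracting each piece, deleting loops, and adding $\theta$ to all weights.
Its minimum spanning tree weighs at most $\mu+P\theta$, which is $O(M)$ in expectation.
The agent simulates the algorithm of Theorem~\ref{thm:blackbox} on $Q$.
Call a piece \emph{reached} if the simulated algorithm has visited it.

When a piece is reached for the first time, the agent walks along its segment and reads all ports of its vertices.
Ports displaying the mark of the piece itself are loops.
Every port displaying the mark of another reached piece receives a \emph{pending} name of that piece with the same weight, which then stops being pending.
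The port of arrival receives the name that the simulated algorithm has just chosen.
Every other port receives a new pending name.
In this way, for each reached piece and each weight, the number of pending names equals the number of edges to pieces that are not yet reached.

If the simulated algorithm uses an edge with a pending name, the agent takes any port of the current piece that has the right weight and does not display the mark of a reached piece.
If it uses an edge between reached pieces, the agent takes any port with the right weight and mark.
In both cases, a walk of length $O(\theta)$ along the segment finds such a port.
The simulated run is a valid run on the final multigraph $Q$, for some naming of its edges.
Since all weights in $Q$ are at least $\theta$, simulating it costs $O(\opt(Q)+\theta)$.
When it ends, the agent returns to $v_o$ within the first piece.
With Lemma~\ref{lem:search}, the whole attempt has expected cost at most $c\rho M$ for a constant $c$.

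\emph{Guessing.}
We abort an attempt if its cost would exceed $8c\rho M$ or if it needs more than $q-1$ pieces.
For $M\ge\mu$, this never happens in the deterministic case, and it happens with probability at most $1/4$ in the randomized case, by Markov's inequality.
The attempts with $M<\mu$ cost $O(\rho\mu)$ in total.
The later ones have expected cost $O(\rho\mu)\sum_{k\ge0}2^k4^{-k}=O(\rho\mu)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorems~\ref{thm:marks} and~\ref{thm:upper} determine how many marks a constant ratio requires, and what is lost with fewer.

\begin{corollary}
Exploration with $q=q(n)$ marks admits a constant competitive ratio if and only if $q=\Omega(n)$.
This holds for deterministic and for randomized algorithms.
\end{corollary}

\begin{corollary}
For $q\ge\log n$, the optimal competitive ratio of randomized exploration with $q$ marks is $\Theta(\lambda(n/q))$.
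In particular, for fixed $\varepsilon>0$ it is $\Theta(\log n/\log\log n)$ throughout the range $\log n\le q\le n^{1-\varepsilon}$.
\end{corollary}

By Theorem~\ref{thm:flag} and Lemma~\ref{lem:one}, hierarchical depth-first search is optimal among algorithms that use no more information than ordinary depth-first search.

\begin{corollary}
If the agent only sees which neighbors have been visited, the optimal deterministic competitive ratio is $\Theta(\log n)$.
\end{corollary}

A gap of at most a factor $O(\log\log n)$ remains for deterministic algorithms with $q>1$ and for randomized algorithms with $q<\log n$.
Both of our constructions are far from planar, and we do not know whether planar graphs can be explored with a constant ratio using few marks.

\end{document}
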